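# A short proof of the invariance principle for Galton–Watson height processes

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to give a short proof of the theorem of Duquesne and Le Gall [5] on the convergence of Galton–Watson genealogies. This theorem states that the rescaled height processes of Galton–Watson forests converge to the height process of a Lévy process, which was introduced by Le Gall and Le Jan [13]. We prove it in full generality: the finite-dimensional convergence, the functional convergence, and the case of a fixed offspring distribution (Theorems 2.2.1, 2.3.1 and 2.3.2 of [5]). No result of [5] is used. In particular, the continuity of the limiting process is a conclusion of the argument.

We first recall the discrete and the continuous objects, and then describe the method and its relation to earlier work.

### 0.1 Galton–Watson forests

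Let $\mu$ be an offspring distribution with mean at most $1$ and $\mu(1)\neq1$. Consider a sequence of independent $\mu$-Galton–Watson trees. Label the vertices $0,1,2,\ldots$, tree after tree and lexicographically within each tree. The **height process** $H_n$ is the generation of vertex $n$.

Set $V_0=0$, and let $V_{n+1}-V_n+1$ be the number of children of vertex $n$. Then $V$ is a random walk with jump distribution $\mu(\cdot+1)$. The subtree rooted at vertex $j$ occupies the labels from $j$ up to, but not including, the next visit of $V$ to $V_j-1$. This gives the formula of [13],
$$H_n=\#\{0\le j<n:\ V_j=\min\nolimits_{[j,n]}V\}.\tag{1}$$
The root of the $(k+1)$-th tree has label $T_k=\min\{n:V_n=-k\}$.

### 0.2 The height process of a Lévy process

Let $X$ be a Lévy process started at $0$ which has no negative jumps, has infinite variation, and does not drift to $+\infty$. Write $E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$. The function $\psi$ is an increasing bijection of $\mathbb R_+$, and we denote its inverse by $\Phi$. By the Lévy–Khintchine formula,
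$$\psi(\lambda)=O(\lambda^2)\quad\text{and}\quad\psi(\lambda)/\lambda\to\infty\qquad\text{as }\lambda\to\infty.\tag{2}$$

Let $L$ be the local time at $0$ of the reflected process $R_t=\sup_{[0,t]}X-X_t$. Let $N^*$ be the corresponding excursion measure, and $\sigma$ the duration of an excursion. As in [5], $L$ is normalized so that
$$N^*\Big(\int_0^\sigma 1_J(R_s)\,ds\Big)=\int_Jdx\qquad\text{for every Borel set }J\subset(0,\infty).\tag{3}$$
We check in Section 1 that this is possible. The **height process** at time $t$, denoted by $H_t$, is the value of $L_t$ for the time-reversed path $(X_t-X_{(t-s)-},\,0\le s\le t)$. This path has the law of $(X_s,\,0\le s\le t)$.

### 0.3 The invariance principle

Let $(\mu_p)$ be a sequence of offspring distributions as above, with walks $V^p$ and height processes $H^p$. Let $\gamma_p\to\infty$ be positive integers, and set
$$n_p=p\gamma_p,\qquad V^{(p)}_t=p^{-1}V^p_{[n_pt]},\qquad H^{(p)}_t=\gamma_p^{-1}H^p_{[n_pt]}.$$
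Our basic assumption is
$$V^{(p)}\xrightarrow{\ (d)\ }X\qquad\text{in the Skorokhod space }\mathbb D(\mathbb R_+,\mathbb R).\tag{A}$$
Let $Y^p$ be a $\mu_p$-Galton–Watson process started at $p$. By a theorem of Grimvall ([9], Theorems 3.1 and 3.4), (A) is equivalent to the convergence in distribution of $(p^{-1}Y^p_{[\gamma_pt]})_{t\ge0}$ to the continuous-state branching process with mechanism $\psi$ started at $1$. Either convergence may therefore serve as the hypothesis. We work with (A).

Theorem 2.1 states that the finite-dimensional marginals of $H^{(p)}$ converge to those of $H$. The proof in [5] distinguishes two cases according to the Lévy measure. It counts jumps of the supremum in one case and measures the continuous part of the supremum in the other. Chaumont and Doney [4] extend this argument, with the same two cases, to walks with two-sided jumps. Mijatović and Uribe Bravo [14] deduce the convergence of such local times from a general theorem on regenerative processes, which requires the convergence of excursion endpoints. Both papers use a normalizing sequence that must then be compared with $\gamma_p$.

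Here we compare the number of visits of the reflected walk to $0$ with the time it spends in a thin strip. The comparison (Lemma 2.2) holds for each walk separately, and for $X$ with the same proof. It does not involve the Lévy measure or the convergence of excursions. For $X$ itself, the strip approximation is Lemma 1.1.3 of [5]. Bounding the $L^2$ distance between additive functionals through their expectations is a classical method (Dynkin [7], Chapter 6), which Kartashov and Kulik [11] adapted to sequences of Markov chains by means of a coupling. In our setting, monotonicity and one exponential law give the required bound directly.

Theorem 3.1 gives the functional convergence under an extinction condition. The tightness proof in [5] needs the continuity of $H$. That property is derived there from the exploration process, the local times of $H$ and a Ray–Knight theorem, and none of these is needed below. From [5] we keep two elementary ideas: restarting the height process at a stopping time, and bounding it by the heights of the first trees. We control upward oscillations by a union bound over deterministic windows, and downward oscillations by taking the mirror image of each tree. Mirror symmetry was used for tightness in the Brownian regime by Broutin and Marckert [3].

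For a fixed offspring distribution with finite variance, a short proof can be found in Le Gall [12]. Related invariance principles for forests viewed as measured metric spaces are obtained by Duquesne and Winkel [6].

## 1 Preliminaries

We treat two cases at once. In case (D), $Z$ is the walk $V$ of Section 0.1 and $\mathbb T=\mathbb Z_+$. In case (C), $Z=X$ and $\mathbb T=\mathbb R_+$. Integrals over $\mathbb T$ refer to counting measure in case (D) and to Lebesgue measure in case (C). Set
$$S_t=\sup_{s\le t}Z_s,\qquad I_t=\inf_{s\le t}Z_s,\qquad R_t=S_t-Z_t.$$
The process $R$ is strong Markov with values in $\mathbb T$. When started at $y$, it can be realized as
$$R^y_t=(y\vee S_t)-Z_t\ \ge\ R_t.\tag{4}$$

Fix $q>0$. Let $\zeta$ be an independent $\mathbb T$-valued time such that $P[\zeta\ge t]=e^{-qt}$ for $t\in\mathbb T$. In case (C) we use three classical facts ([1], Chapter VII, Theorems 1 and 4, Corollaries 2 and 5).

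- **(P1)** The variable $-I_\zeta$ is exponential with parameter $\Phi(q)$. In particular, $I_\infty=-\infty$ a.s.
- **(P2)** Almost surely, $S_t>0$ for every $t>0$. Thus $0$ is regular for $R$, and $L$ is continuous.
- **(P3)** For any normalization of $L$, its inverse $L^{-1}$ is a possibly killed subordinator with Laplace exponent $cq/\Phi(q)$, for some constant $c>0$.

In both cases there is a number $\kappa=\kappa(q)\in(0,\infty)$ such that
$$P[-I_\zeta\ge x]=e^{-\kappa x},\qquad x\in\mathbb T.\tag{5}$$
In case (C) this is (P1). In case (D) the left side equals $E[e^{-qT_x}]=E[e^{-qT_1}]^x$. By time-reversal, $R_t$ has the law of $-I_t$. Hence (5) gives, for $f\ge0$,
$$E\Big[\int_{\mathbb T}e^{-qt}f(R_t)\,dt\Big]=u\int_{\mathbb T}e^{-\kappa x}f(x)\,dx,\tag{6}$$
where $u=(1-e^{-\kappa})/(1-e^{-q})$ in case (D), and $u=\Phi(q)/q$ in case (C).

We view local time as a random measure on $\mathbb T$. It is $L(dt)=1_{\{R_t=0\}}dt$ in case (D), and $L(dt)=dL_t$ in case (C). Then
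$$E\Big[\int_{\mathbb T}e^{-qt}L(dt)\Big]=u.\tag{7}$$
In case (D), this is a special case of (6). In case (C), the left side equals $u/c$ by (P3). The compensation formula of excursion theory and (6) then give
$$u\int_Je^{-\Phi(q)x}\,dx=\frac uc\,N^*\Big(\int_0^\sigma e^{-qs}1_J(R_s)\,ds\Big).$$
Dividing by $u$ and letting $q\downarrow0$, we see that (3) holds exactly when $c=1$. This proves (7).

Finally, assume (A). We add the index $p$ to quantities attached to $V^p$. If $q=r/n_p$ with $r>0$ fixed, we may take $\zeta=[n_p\mathbf e]$, where $\mathbf e$ is exponential with parameter $r$. Since $X$ is a.s. continuous at the independent time $\mathbf e$,
$$p^{-1}(S^p_\zeta,I^p_\zeta)\xrightarrow{\ (d)\ }(S_{\mathbf e},I_{\mathbf e}).\tag{8}$$
Taking $x=p$ in (5), we deduce that
$$p\,\kappa_p(r/n_p)\longrightarrow\Phi(r).\tag{9}$$

## 2 Finite-dimensional convergence

**Theorem 2.1** *Assume (A). For all $t_1,\ldots,t_k\ge0$,*
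$$(V^{(p)},H^{(p)}_{t_1},\ldots,H^{(p)}_{t_k})\xrightarrow{\ (d)\ }(X,H_{t_1},\ldots,H_{t_k})\qquad\text{in }\mathbb D(\mathbb R_+,\mathbb R)\times\mathbb R^k.$$

The proof rests on the following estimate, which holds in both cases (D) and (C).

**Lemma 2.2** *Let $\varepsilon\in\mathbb T\setminus\{0\}$, and set*
$$A(dt)=\varepsilon^{-1}1_{\{R_t<\varepsilon\}}\,dt,\qquad\theta=1-e^{-\kappa\varepsilon}P[S_\zeta>\varepsilon].$$
*Then, for every $t\in\mathbb T$,*
$$E\big[(L[0,t)-A[0,t))^2\big]\le9\,e^{qt}u^2\theta.$$

**Proof.** For $B=L$ or $B=A$, set
$$U_B(y)=E_y\big[B[0,\zeta]\big]=E_y\Big[\int_{\mathbb T}e^{-qt}B(dt)\Big],$$
where $E_y$ refers to $R$ started at $y$. We first show that $h=U_L-U_A$ is uniformly small.

By (6) and (7), $ue^{-\kappa\varepsilon}\le U_B(0)\le u$. Moreover $U_B(y)\le U_B(0)$ for every $y$. For $A$ this follows from (4), and for $L$ from the strong Markov property at the hitting time of $0$.

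Let $y\le\varepsilon$. By (4), $R^y$ vanishes when $Z$ first enters $[y,\infty)$. This happens by time $\zeta$ with probability at least $P[S_\zeta>\varepsilon]$, so the strong Markov property gives
$$u\ \ge\ U_B(y)\ \ge\ P[S_\zeta>\varepsilon]\,U_B(0)\ \ge\ u(1-\theta).$$
Hence $|h(y)|\le u\theta$ for $y\le\varepsilon$. Neither $L$ nor $A$ has mass before the entrance time $\tau$ of $R$ into $[0,\varepsilon]$. Thus $h(y)=E_y[e^{-q\tau}h(R_\tau);\tau<\infty]$, and
$$|h(y)|\le u\theta\qquad\text{for every }y\in\mathbb T.\tag{10}$$

Next, for $B,B'\in\{L,A\}$, the Markov property gives
$$E\Big[\int_{[0,\zeta]}B'[t,\zeta]\,B(dt)\Big]=E\Big[\int_{\mathbb T}e^{-qt}U_{B'}(R_t)\,B(dt)\Big]\le u^2<\infty.$$
(When $B=L$ in case (C), apply it at the stopping times $L^{-1}(a)$ and integrate over $a$.) Set $D=L-A$. Expanding the square, and counting the diagonal twice, we get
$$E\big[D[0,\zeta]^2\big]\le2E\Big[\int_{[0,\zeta]}D[t,\zeta]\,D(dt)\Big]=2E\Big[\int_{\mathbb T}e^{-qt}h(R_t)\,D(dt)\Big]\le4u^2\theta,$$
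by (10) and the bound $U_L(0)+U_A(0)\le2u$.

It remains to replace $\zeta$ by a fixed time. The event $\{\zeta\ge t\}$ is independent of $Z$ and has probability $e^{-qt}$. Given this event and $(Z_s,s\le t)$, the conditional expectation of $D[0,\zeta]$ is $D[0,t)+h(R_t)$. By Jensen's inequality,
$$e^{-qt}E\big[(D[0,t)+h(R_t))^2\big]\le4u^2\theta.$$
Using (10) and $\theta\le1$, we obtain $\|D[0,t)\|_2\le2e^{qt/2}u\sqrt\theta+u\theta\le3e^{qt/2}u\sqrt\theta$. ∎

**Proof of Theorem 2.1.** For $\varepsilon>0$ and a càdlàg path $x$, set
$$F^\varepsilon_t(x)=\frac1\varepsilon\int_0^t1_{\{x_s-\inf_{[s,t]}x<\varepsilon\}}\,ds.$$
Reversing $x$ at time $t$ turns $x_s-\inf_{[s,t]}x$ into the value of the reflected path at time $t-s$, for almost every $s$. We may therefore apply Lemma 2.2, with $q=1$, to the reversed Lévy process. This gives
$$E\big[(H_t-F^\varepsilon_t(X))^2\big]\le9e^t\,\Phi(1)^2\,\theta_\varepsilon,\qquad\theta_\varepsilon=1-e^{-\varepsilon\Phi(1)}P[S_{\mathbf e}>\varepsilon],\tag{11}$$
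where $\mathbf e$ is exponential with parameter $1$. By (P2), $\theta_\varepsilon\to0$ as $\varepsilon\to0$.

Now let $n=[n_pt]$ and $m=\lceil\varepsilon p\rceil$, and set
$$G_p=m^{-1}\,\#\{0\le j\le n:\ V^p_j-\min\nolimits_{[j,n]}V^p<m\}.$$
We have $|mG_p-\varepsilon n_pF^\varepsilon_t(V^{(p)})|\le1$ and $F^\varepsilon_t\le t/\varepsilon$. Hence $\gamma_p^{-1}G_p-F^\varepsilon_t(V^{(p)})$ tends to $0$ uniformly.

By (1), the pair $(H^p_n+1,G_p)$ is the pair $(L[0,n+1),A[0,n+1))$ for the reversed walk $(V^p_n-V^p_{n-j})_{0\le j\le n}$ and a strip of width $m$. Apply Lemma 2.2 with $q=1/n_p$. By (9), $u_p/\gamma_p\to\Phi(1)$ and $\kappa_pm\to\varepsilon\Phi(1)$. By (8), $\liminf_pP[S^p_\zeta>m]\ge P[S_{\mathbf e}>\varepsilon]$. It follows that
$$\limsup_{p\to\infty}E\big[(H^{(p)}_t-F^\varepsilon_t(V^{(p)}))^2\big]\le9e^t\,\Phi(1)^2\,\theta_\varepsilon.\tag{12}$$

Finally, $F^\varepsilon_t$ is a.s. continuous at $X$ for the Skorokhod topology. Indeed, suppose that $x^i\to x$ and that $x$ is continuous at $t$. Then $x^i_s-\inf_{[s,t]}x^i\to x_s-\inf_{[s,t]}x$ at every continuity point $s<t$ of $x$. For $x=X$, the set of times $s$ at which this limit equals $\varepsilon$ is a.s. Lebesgue-null, by time-reversal and (6). So dominated convergence applies.

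Assumption (A) thus implies that, for each $\varepsilon>0$,
$$\big(V^{(p)},(F^\varepsilon_{t_i}(V^{(p)}))_{i\le k}\big)\xrightarrow{\ (d)\ }\big(X,(F^\varepsilon_{t_i}(X))_{i\le k}\big).$$
The bounds (11) and (12) allow us to let $\varepsilon\to0$ ([2], Theorem 3.2). ∎

## 3 Functional convergence

Let $w^p_n$ be the probability that a $\mu_p$-Galton–Watson tree reaches generation $n$, so that $P[Y^p_n=0]=(1-w^p_n)^p$. The extinction condition of [5] is
$$\liminf_{p\to\infty}\,\big(1-w^p_{[\delta\gamma_p]}\big)^p>0\qquad\text{for every }\delta>0.\tag{E}$$

**Theorem 3.1** *Assume (A) and (E). Then $H$ has a continuous modification, and for this modification*
$$(V^{(p)},H^{(p)})\xrightarrow{\ (d)\ }(X,H)\qquad\text{in }\mathbb D(\mathbb R_+,\mathbb R^2).$$

**Remark.** Theorem 2.3.1 of [5] also assumes that $\int_1^\infty d\lambda/\psi(\lambda)<\infty$. We do not use this condition. Dropping it is no gain in generality: under (A) and (E), the limiting branching process dies out with positive probability, and this forces the integral to converge [8].

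For a fixed offspring distribution, condition (E) can be omitted.

**Theorem 3.2** *If $\mu_p=\mu$ for every $p$, then (A) implies (E), and hence the conclusion of Theorem 3.1.*

**Proof of Theorem 3.1.** Fix $\delta>0$ and set $d=[\delta\gamma_p]$. For $t>0$ and $\eta\in(0,1/4)$, consider pairs of labels $i<j$ such that $i\le tn_p$ and $j-i\le\eta n_p$. Let $\mathcal U_p(t,\eta)$ be the event that some such pair satisfies $H^p_j-H^p_i\ge3d$. Let $\mathcal D_p(t,\eta)$ be the event that some such pair satisfies $H^p_i-H^p_j>3d$. We will show that, for every $t>0$,
$$\lim_{\eta\to0}\limsup_{p\to\infty}P[\mathcal U_p(t,\eta)]=0,\qquad\lim_{\eta\to0}\limsup_{p\to\infty}P[\mathcal D_p(t,\eta)]=0.\tag{13}$$

*First step: upward oscillations.* Set $Q_p(k,\eta)=P[\max_{n\le\eta n_p}H^p_n\ge k]$. The $(k+1)$-th tree is independent of the label $T^p_k$ of its root. With $q=1/(\eta n_p)$, Markov's inequality gives $P[T^p_k\le\eta n_p]\le e^{1-k\kappa_p(q)}$. Therefore
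$$Q_p(d,\eta)\le w^p_d\sum_{k\ge0}P[T^p_k\le\eta n_p]\le\frac{e\,w^p_d}{1-e^{-\kappa_p(q)}}.$$
Since $(1-w)^p\le e^{-pw}$, condition (E) implies that $K=\limsup_pp\,w^p_d$ is finite. By (9) and (2), there is a constant $C$ such that, for all $\eta\in(0,1]$,
$$\limsup_{p\to\infty}Q_p(d,\eta)\le\frac{eK}{\Phi(1/\eta)}\le C\sqrt\eta.\tag{14}$$

Write $H^p_{i,j}=\#\{i\le k<j:\ V^p_k=\min_{[k,j]}V^p\}$. In formula (1), every $k<i$ that is counted in $H^p_j$ is also counted in $H^p_i$. Hence
$$H^p_j-H^p_i\le H^p_{i,j}\le H^p_{a,j},\qquad a\le i\le j.\tag{15}$$
If $\tau$ is a stopping time of $V^p$, then on $\{\tau<\infty\}$ the process $(H^p_{\tau,\tau+n})_{n\ge0}$ is a copy of $H^p$ independent of the past. Since $H^p$ increases by at most one at each step, it must hit $d$ and $2d$ before $3d$. Using (15) at these two hitting times, we get
$$Q_p(3d,\eta)\le Q_p(d,\eta)^3.$$

Suppose that $\mathcal U_p(t,\eta)$ holds for a pair $(i,j)$. Let $a$ be the largest multiple of $[\eta n_p]$ not exceeding $i$. Then $j-a\le2\eta n_p$, and $H^p_{a,j}\ge3d$ by (15). Summing over the possible values of $a$ and using (14), we obtain
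$$\limsup_{p\to\infty}P[\mathcal U_p(t,\eta)]\le(1+t/\eta)\,C^3(2\eta)^{3/2}.$$
This proves the first half of (13).

*Second step: downward oscillations.* Reverse the order of the children of every vertex, keeping the order of the trees. The mirrored forest has the same law as the original one, and each tree keeps its set of labels.

Suppose that $\mathcal D_p(t,\eta)$ holds for a pair $(i,j)$. Let $v$ be the vertex with label $i$, and let $v'$ be its ancestor $3d$ generations back. The generation of $v'$ exceeds $H^p_j$, so vertex $j$ is not in the subtree rooted at $v'$. The labels of this subtree form an interval containing $i$, and so they are all smaller than $j$.

In the mirrored forest, a vertex that comes after $v'$ and no later than $v$ is of one of two kinds:

- one of the $3d$ vertices on the path from $v'$ (excluded) to $v$;
- a descendant of $v'$ that originally lay to the right of this path, and thus had a label in $(i,j)$.

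The mirrored height process therefore rises by $3d$ in at most $3d+j-i$ steps. Since $d=o(n_p)$, this is at most $2\eta n_p$ steps when $p$ is large.

This rise takes place in the tree containing $v$. If $t'>t$ and $I^p_{[t'n_p]}<I^p_{[tn_p]}$, all labels of that tree are smaller than $t'n_p$. Hence, for large $p$,
$$P[\mathcal D_p(t,\eta)]\le P[\mathcal U_p(t',2\eta)]+P\big[I^p_{[t'n_p]}=I^p_{[tn_p]}\big].$$
By (A), the upper limit of the last term is at most $P[I_{t'}=I_t]$, which tends to $0$ as $t'\to\infty$ by (P1). The second half of (13) now follows from the first.

*Third step: the limit.* Outside $\mathcal U_p(t,\eta)\cup\mathcal D_p(t,\eta)$, and for large $p$, we have $|H^{(p)}_{s'}-H^{(p)}_s|\le3\delta$ whenever $s\le t$ and $0\le s'-s\le\eta/2$. Since $H^{(p)}_0=0$ and $\delta$ is arbitrary, (13) shows that $(H^{(p)})$ is tight with continuous limit points. The pairs $(V^{(p)},H^{(p)})$ are then tight in $\mathbb D(\mathbb R_+,\mathbb R^2)$ ([10], Proposition VI.3.26 and Corollary VI.3.33).

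Let $(X,H')$ be a limit point. By Theorem 2.1, $(X,H'_t)$ has the same law as $(X,H_t)$ for each $t$. As $H_t$ is a measurable function of $X$, we get $H'_t=H_t$ a.s. So $H'$ is a continuous modification of $H$. It is determined by $X$ through its values at rational times, and the limit law is unique. ∎

The proof of Theorem 3.2 in [5] goes through domains of attraction, regular variation and a conditional limit theorem of Slack. It is enough to use the recursion satisfied by the survival probabilities.

**Proof of Theorem 3.2.** Let $g$ be the generating function of $\mu$, and set
$$\phi(x)=\frac{g(1-x)-1+x}{x},\qquad0<x\le1.$$
The function $\phi$ takes values in $(0,1]$, and it is nondecreasing because $g$ is convex. The survival probabilities $w_n$ decrease to $0$ and satisfy $w_{n+1}=w_n(1-\phi(w_n))$.

Since $T_1$ is the size of one tree, $s=e^{-\kappa(q)}=E[e^{-qT_1}]$ solves $s=e^{-q}g(s)$. Thus $\phi(1-s)=s(e^q-1)/(1-s)$. For $q=r/n_p$, (9) gives $p(1-s)\to\Phi(r)$, and hence $\gamma_p\phi(1-s)\to r/\Phi(r)$. By the monotonicity of $\phi$ and the continuity of $\psi$,
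$$\gamma_p\,\phi(\lambda/p)\longrightarrow\psi(\lambda)/\lambda\qquad\text{for every }\lambda>0.\tag{16}$$

By (2) and (16), we can fix $b>2$ such that $\phi(b/p)\ge2\phi(2/p)$ for all large $p$. Every small $x$ lies in an interval $[1/p,2/p]$ with $p$ large. Hence there is $x_0\in(0,1/b)$ such that
$$\phi(bx)\ge2\phi(x),\qquad0<x\le x_0.\tag{17}$$

As long as $w_n>x$, we have $w_{n+1}\le e^{-\phi(x)}w_n$. So at most $c/\phi(x)$ indices $n$ satisfy $w_n\in(x,bx]$, where $c=1+\log b$. Sum this bound over the values $x=b^j\lambda/p\le x_0$, $j\ge0$, and use (17):
$$\#\{n:w_n>\lambda/p\}\le\#\{n:w_n>x_0\}+\frac{2c}{\phi(\lambda/p)}.$$
By (16), the right side divided by $\gamma_p$ tends to $2c\lambda/\psi(\lambda)$. Given $\delta>0$, (2) allows us to choose $\lambda$ so that this limit is smaller than $\delta$. Then $w_{[\delta\gamma_p]}\le\lambda/p$ for all large $p$, and the lower limit in (E) is at least $e^{-\lambda}$. ∎
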